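\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\mthu}{\mathfrak{m}_{\textup{Thu}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}

\title{\textbf{Counting arcs with figure-eight curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bell's theorem: on a hyperbolic surface of genus $g$ with $n$ boundary components and $p$ cusps, the number of arcs of a given type and length at most $L$ is asymptotic to a constant multiple of $L^{6g-6+2(n+p)}$. Like Bell, we reduce the problem to Mirzakhani's count of curves. We do so by replacing each arc with the figure-eight curve around its two ends. This curve is represented by a matrix with positive entries, from which its length can be read off for boundary components and cusps at once.
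\end{abstract}

\section{Introduction}

Let $S$ be a connected oriented surface with genus $g$, $n$ boundary components and $p$ punctures, such that $\chi(S)<0$ and $(g,n+p)\neq(0,3)$. Write $S^o$ for its interior and put $D=6g-6+2(n+p)$. The pure mapping class group $\PMod(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms of $S^o$ that fix every end. Two multicurves, or two multi-arcs, have the same \emph{type} when they lie in one orbit of this group.

Mirzakhani's theorem \cite{Mirz08,Mirz16}, in the generality given to it in \cite{EPS,ES}, says that for every complete hyperbolic metric $Y$ on $S^o$ and every multicurve $\gamma_0$,
\begin{equation}\label{eq:mirz}
\lim_{L\to\infty}\frac{|\{\gamma\text{ of type }\gamma_0\mid\ell_Y(\gamma)\leq L\}|}{L^{D}}
=\frac{\cc(\gamma_0)}{\bb_{g,n+p}}\,\mthu(\{\ell_Y(\cdot)\leq1\}).
\end{equation}
Here $\mthu$ is the Thurston measure on the space of compactly supported measured laminations of $S^o$. The constants $\cc(\gamma_0)$ and $\bb_{g,n+p}$ are positive, and depend only on the type of $\gamma_0$ and on the topology of $S$ respectively.

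Now fix a complete hyperbolic metric $X$ on $S$ with finite area and geodesic (possibly empty) boundary. A \emph{compact arc} joins $\partial S$ to itself, and its length $\ell_X$ is that of the orthogeodesic in its homotopy class. The lengths of all orthogeodesics satisfy Basmajian's identity \cite{Bas}, and Parkkonen and Paulin \cite{PP} showed that their number grows exponentially. Bell \cite{Bell} discovered that within a single type the growth is polynomial, and Trin \cite{Trin}, building on Bell's method, extended this to other notions of length by means of geodesic currents. Our aim is a shorter proof of Bell's two theorems.

\begin{theorem}[Bell]\label{th:compact}
Suppose that $\partial S\neq\emptyset$. For every compact multi-arc $\alpha_0$ there is $\cc(\alpha_0)>0$, depending only on its type, such that
\[
\lim_{L\to\infty}\frac{|\{\alpha\textup{ of type }\alpha_0\mid\ell_X(\alpha)\leq L\}|}{L^{D}}
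=\frac{\cc(\alpha_0)}{\bb_{g,n+p}}\,\mthu(\{\ell_X(\cdot)\leq1\}).
\]
\end{theorem}

An arc is \emph{infinite} if both of its ends are at punctures, and \emph{half-infinite} if just one is. To measure such arcs, let $\mathscr H_t$ be the union of the horocyclic neighbourhoods of area $t$ of the cusps. The \emph{$t$-length} $\ell_X^t(\alpha)$ is the total length of the part of the geodesic arc $\alpha$ lying outside $\mathscr H_t$. This part may have several components.

\begin{theorem}[Bell]\label{th:infinite}
Let $\alpha_0$ be a multi-arc whose components are infinite, half-infinite or compact. There is $\cc(\alpha_0)>0$, depending only on its type, such that for every $0<t<2$,
\[
\lim_{L\to\infty}\frac{|\{\alpha\textup{ of type }\alpha_0\mid\ell^t_X(\alpha)\leq L\}|}{L^{D}}
=\frac{\cc(\alpha_0)}{\bb_{g,n+p}}\,\mthu(\{\ell_X(\cdot)\leq1\}).
\]
\end{theorem}

\begin{remark}
Bell proves Theorem \ref{th:infinite} for an infinite arc and $t\leq1$, and points out that the argument adapts to the other multi-arcs and to the truncated length of \cite{Parlier}. The proof below covers all these cases together.
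\end{remark}

We keep Bell's strategy, which is to attach to each arc a curve of about twice its length, observe that on each type the resulting map has finite fibres of constant size, and apply \eqref{eq:mirz}. Bell's curve is the third cuff of an immersed pair of pants. Its length is found from right-angled hexagons for compact arcs, and separately from quadrilaterals with an ideal vertex for infinite arcs. The second calculation uses an auxiliary cut-off depending on the arc, and a series of lemmas on geodesics in cusps. A further argument alters the metric so that \eqref{eq:mirz} applies.

We use a different curve, the figure-eight that winds around the two ends of the arc in opposite senses. It is represented by a product of two non-negative matrices, so there is no cancellation in its trace. This one product gives the length comparison for every kind of arc and every $t$, and also shows that the curve is not peripheral. The cusps then need a single inequality, obtained by counting crossings in the deck group, and attaching funnels removes the need to alter the metric. Apart from textbook hyperbolic geometry we use only \eqref{eq:mirz}, on which Bell's proof also rests.

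Section \ref{sec:background} describes arcs in the universal cover. Section \ref{sec:compact} introduces the figure-eight curve and proves Theorem \ref{th:compact}, and Section \ref{sec:infinite} proves Theorem \ref{th:infinite}.

\section{Background}\label{sec:background}

Curves and arcs are unoriented, are taken up to homotopy, and need not be simple. The endpoints of an arc may slide along $\partial S$. Neither a curve nor an arc may be homotopic to a point, into $\partial S$, or into a puncture. A \emph{multicurve} or \emph{multi-arc} is a non-empty finite sum of curves or arcs with positive real weights, and all length functions are extended linearly. We collect equal terms, and regard the $j$-th power of a curve as that curve with weight $j$.

The counting theorem we quote is the following. See \cite[Corollary 1.3]{EPS} for complete metrics on the interior, and \cite[Theorems 8.1 and 9.1]{ES} for weighted multicurves, finite-index subgroups and the value of the limit.

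\begin{theorem}[Mirzakhani; Erlandsson--Parlier--Souto; Erlandsson--Souto]\label{th:curves}
Formula \eqref{eq:mirz} holds for every multicurve $\gamma_0$ and every complete hyperbolic metric $Y$ on $S^o$, of finite or infinite area.
\end{theorem}

Write $(S,X)=\widetilde S/\Gamma$, where $\widetilde S\subset\HH$ is closed and convex and $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$. The complete surface $Y=\HH/\Gamma$ is $S$ with a funnel attached to each boundary component, so we may identify it with $S^o$. Its closed geodesics and compact geodesic laminations lie in its convex core $S$. Hence $\ell_Y=\ell_X$, and \eqref{eq:mirz} holds for $X$.

Fix $0<t<2$. By a \emph{region} we mean either a half-plane which is a component of $\HH\setminus\widetilde S$, or a horoball which is a component of the preimage of $\mathscr H_t$. We recall the standard picture (for the cusp neighbourhoods, apply \cite[Theorem 4.4.6]{Buser} to $S$ or its double). The regions form a locally finite family with $n+p$ orbits under $\Gamma$, and their closures are pairwise disjoint, also on the circle at infinity. The stabiliser of a region $B$ is infinite cyclic and acts cocompactly on $\partial B$, and the stabilisers of distinct regions meet trivially. Let $u_B$ be the generator of $\Stab(B)$ that moves along $\partial B$ keeping $B$ on its right.

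An arc $\alpha$, of any kind, is the same thing as a $\Gamma$-orbit of pairs $\{B,B'\}$ of distinct regions. Let $\tilde\alpha$ be the complete geodesic perpendicular to $\partial B$ and $\partial B'$. It consists of a ray in $B$, a ray in $B'$, and the shortest segment $\sigma\subset\widetilde S$ between the two regions. The geodesic representative of $\alpha$ is the projection of $\tilde\alpha\cap\widetilde S$. We set
\[
d_t(\alpha)=\operatorname{length}(\sigma)=\operatorname{dist}(B,B')>0.
\]
For compact arcs $d_t=\ell_X$, and for infinite arcs $d_1$ is the truncated length. Only finitely many arcs have $d_t$ below a given bound. Indeed, we may use $\Gamma$ to move one end of $\sigma$ into a fixed compact set, and the regions are locally finite.

\section{Compact arcs}\label{sec:compact}

In this section we count with respect to $d_t$. The argument does not depend on where the arcs end, so we allow all three kinds.

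\subsection{Relating arcs and figure-eight curves}

Given an arc $\alpha$, represented by $\{B,B'\}$, let $\gamma_\alpha$ be the free homotopy class of
\[
u_B\,u_{B'}^{-1}\in\Gamma.
\]
Translating the pair conjugates this element and exchanging $B$ with $B'$ inverts it, so $\gamma_\alpha$ is well defined as an unoriented class. It circles one end of $\alpha$ positively, follows $\alpha$, circles the other end negatively, and returns. When $\alpha$ is simple and joins different boundary components or punctures, it is a figure-eight. The description involves only the topology and orientation of $S$. Hence $\gamma_\alpha$ is independent of $X$ and $t$, and
\begin{equation}\label{eq:equiv}
\gamma_{\varphi\cdot\alpha}=\varphi\cdot\gamma_\alpha\qquad\text{for all }\varphi\in\PMod(S).
\end{equation}
The trace computed next is a form of the classical length formula for a figure-eight geodesic; compare \cite[Section 4.2]{Buser}.

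\begin{lemma}\label{lem:eight}
There is $C=C(X,t)$ such that, for every arc $\alpha$, the class $\gamma_\alpha$ is non-trivial and non-peripheral and satisfies
\[
|\ell_X(\gamma_\alpha)-2d_t(\alpha)|\leq C.
\]
\end{lemma}

\begin{proof}
Put $d=d_t(\alpha)$, and choose upper half-plane coordinates in which $\sigma$ runs from $i\in\partial B$ to $ie^d\in\partial B'$. Then $B$ is either $\{|z|<1\}$ or a horoball based at $0$, and
\[
u_B=\begin{pmatrix}a&b\\c&a\end{pmatrix},\qquad
(a,b,c)=\begin{cases}
(\cosh\frac h2,\ \sinh\frac h2,\ \sinh\frac h2)&\text{at a boundary component of length }h,\\[2pt]
(1,\ 0,\ t)&\text{at a cusp.}
\end{cases}
\]
Only finitely many triples occur, and each has $a\geq1$, $b\geq0$ and $c>0$. Let $(a',b',c')$ be the triple for $B'$. Conjugating by the half-turn $z\mapsto-e^d/z$, which exchanges the ends of $\sigma$, gives the matrix of $u_{B'}$, and we obtain
\[
w:=u_Bu_{B'}^{-1}
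=\begin{pmatrix}a&b\\c&a\end{pmatrix}
\begin{pmatrix}a'&c'e^{d}\\b'e^{-d}&a'\end{pmatrix}.
\]
All four entries of $w$ are positive, and
\[
\tr w=cc'e^d+2aa'+bb'e^{-d}>2.
\]
So $w$ is hyperbolic. Its translation length $\ell=\ell_X(\gamma_\alpha)$ satisfies $e^{\ell/2}\leq\tr w\leq2e^{\ell/2}$, whence
\[
\tfrac12cc'\leq e^{\ell/2-d}\leq cc'+2aa'+bb'.
\]
Taking logarithms gives the required bound.

The fixed points of $w$ have product $-w_{12}/w_{21}<0$, so its axis crosses the imaginary axis $\tilde\alpha$. If $\gamma_\alpha$ were homotopic into $\partial S$, then $w$ would stabilise a half-plane region entered by $\tilde\alpha$, and this could only be $B$ or $B'$. But then $u_B$ and $u_{B'}$ would stabilise the same region, which is impossible.
\end{proof}

\subsection{Counting compact arcs}

For a multi-arc $\alpha=\sum r_j\alpha_j$ put $\gamma_\alpha=\sum r_j\gamma_{\alpha_j}$. This is a multicurve by Lemma \ref{lem:eight}, and \eqref{eq:equiv} still holds. The following step is Bell's argument, applied to the figure-eight curve.

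\begin{prop}\label{prop:count}
Let $\alpha_0$ be a multi-arc and put $\gamma_0=\gamma_{\alpha_0}$. The index $k=[\Stab(\gamma_0):\Stab(\alpha_0)]$ of stabilisers in $\PMod(S)$ is finite. If $F$ is a real function on the multi-arcs of type $\alpha_0$ such that $F-d_t$ is bounded, then
\[
\lim_{L\to\infty}\frac{|\{\alpha\textup{ of type }\alpha_0\mid F(\alpha)\leq L\}|}{L^{D}}
=\frac{\cc(\alpha_0)}{\bb_{g,n+p}}\,\mthu(\{\ell_X(\cdot)\leq1\}),
\qquad\text{where }\cc(\alpha_0)=2^Dk\,\cc(\gamma_0).
\]
\end{prop}

\begin{proof}
Multi-arcs of one type have the same weights, so Lemma \ref{lem:eight} gives $C'$ with $|\ell_X(\gamma_\alpha)-2F(\alpha)|\leq C'$ for all $\alpha$ of type $\alpha_0$. By \eqref{eq:equiv}, the map $\alpha\mapsto\gamma_\alpha$ sends the orbit of $\alpha_0$ equivariantly onto that of $\gamma_0$, so each of its fibres has $k$ elements. Since $d_t$ is bounded on a fibre, $k$ is finite. Writing $N(L)$ for the number of multicurves of type $\gamma_0$ and length at most $L$, we get
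\[
k\,N(2L-C')\leq|\{\alpha\text{ of type }\alpha_0\mid F(\alpha)\leq L\}|\leq k\,N(2L+C').
\]
Divide by $L^D$ and apply \eqref{eq:mirz}.
\end{proof}

The constant $\cc(\alpha_0)$ is positive and depends only on the type of $\alpha_0$, because $k$ and $\gamma_0$ are defined topologically.

\begin{proof}[Proof of Theorem \ref{th:compact}]
On compact multi-arcs $\ell_X=d_t$, so take $F=\ell_X$ in Proposition \ref{prop:count}.
\end{proof}

\section{Counting infinite arcs}\label{sec:infinite}

It remains to compare $\ell_X^t$ with $d_t$. For an arc $\alpha$, let $m(\alpha)$ be the number of $w\in\Gamma$ for which $w\tilde\alpha$ crosses $\tilde\alpha$ transversally. This is twice the self-intersection number of $\alpha$. It is finite because, outside a compact set, the image of $\tilde\alpha$ in $\HH/\Gamma$ consists of two rays running straight out of cusps or funnels, and these do not cross. It depends only on the type of $\alpha$: the lines defined by two pairs of regions cross exactly when the four regions are distinct and the pairs alternate on the circle at infinity, and lifts of mapping classes preserve this condition.

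The next lemma sums, over all horoballs, the familiar observation that a wide semicircle crosses its integer translates. For earlier uses of that observation see \cite{MR}, \cite[Section 3]{BPT} and \cite{Bell}.

\begin{lemma}\label{lem:cusp}
Every arc $\alpha$ satisfies $0\leq d_t(\alpha)-\ell_X^t(\alpha)\leq2m(\alpha)$.
\end{lemma}

\begin{proof}
The difference is the sum of the lengths of $\tilde\alpha\cap H$, over the horoball regions $H\neq B,B'$. Take such an $H$ meeting $\tilde\alpha$, and choose coordinates in which $H=\{\operatorname{Im}z>1/t\}$ and $\Stab(H)$ is generated by $z\mapsto z+1$. Then $\tilde\alpha$ is a semicircle, of diameter $\Delta$ say, and it crosses its translate by an integer $j$ exactly when $0<|j|<\Delta$. So $\Stab(H)$ contributes $2q$ elements to $m(\alpha)$, where $q=\lceil\Delta\rceil-1$.

The point of $\tilde\alpha$ at distance $s$ from its top has height $\Delta/(2\cosh s)$. Hence $\tilde\alpha\cap H$ has length $2s$, where
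\[
1+\tfrac12s^2\leq\cosh s=\tfrac12t\Delta\leq q+1.
\]
As $q$ is an integer, $2s\leq2\sqrt{2q}\leq4q$. Distinct horoballs contribute distinct elements to $m(\alpha)$, so summing over $H$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:infinite}]
Apply Lemma \ref{lem:cusp} to each component. Since $m$ and the weights are preserved by $\PMod(S)$, the function $\ell_X^t-d_t$ is bounded on the multi-arcs of type $\alpha_0$. Take $F=\ell_X^t$ in Proposition \ref{prop:count}.
\end{proof}

\begin{remark}
Taking $F=d_1$ gives the same limit for the truncated length. Likewise, the limit is unchanged if the compact components of a mixed multi-arc are measured by $\ell_X$ instead of $\ell_X^t$.
\end{remark}

\end{document}
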